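# An elementary construction of generalized Harish-Chandra modules with prescribed minimal $\mathfrak k$-type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a complex semisimple Lie algebra and $\mathfrak k$ an algebraic subalgebra reductive in $\mathfrak g$. Penkov and Zuckerman proved by cohomological induction that every simple finite dimensional $\mathfrak k$-module $V$ is the unique minimal $\mathfrak k$-type of a simple $(\mathfrak g,\mathfrak k)$-module of finite type. We give a proof which uses only the Poincaré–Birkhoff–Witt theorem and the finite dimensional representation theory of $\mathfrak k$. The module is a quotient of $U(\mathfrak g)\otimes V$, and its $\mathfrak k$-multiplicities are bounded by the weight multiplicities of a generalized Verma module. We also give a short, independent proof of the accompanying theorem on the fundamental series.

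## Introduction

Harish-Chandra modules and weight modules share a finiteness property: each is a sum of finite dimensional simple modules, occurring with finite multiplicities, over a suitable reductive subalgebra $\mathfrak k\subset\mathfrak g$. The theory of generalized Harish-Chandra modules studies this property for arbitrary $\mathfrak k$, see [PZ1] and [PSZ]. As in Vogan's work on symmetric pairs [V], a basic invariant of a simple module is its minimal $\mathfrak k$-type.

Penkov and Zuckerman classified the simple modules with generic minimal $\mathfrak k$-type in [PZ2]. In [PZ3] they showed that every $\mathfrak k$-type, generic or not, is the unique minimal $\mathfrak k$-type of some simple module of finite type. Their proof uses the derived Zuckerman functors, Kostant's theorem on Lie algebra cohomology, and two multiplicity results whose proofs are to be adapted from [V]: an upper bound and an Euler characteristic formula. Their later non-vanishing theorem [PZ4] also uses derived functors, together with the bottom layer map and the Bott–Borel–Weil theorem.

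In this note we prove the theorem of [PZ3] without homological algebra or geometry. We map $U(\mathfrak g)\otimes V$ onto a generalized Verma module of lowest weight $\mu+2\rho$, where $\mu$ is the highest weight of $V$. This map singles out a quotient of $U(\mathfrak g)\otimes V$ which is visibly of finite type and has no $\mathfrak k$-types below $V$. It remains to see that $V$ survives in the quotient, and this comes down to the fact that $2\rho$ is the sum of the positive roots of $\mathfrak k$.

Several ingredients have precedents. The choice of parabolic subalgebra and the inequality (2) below come from [PZ3]. Simple modules are studied as quotients of $U(\mathfrak g)\otimes_{U(\mathfrak k)}V$ in [LM]. For symmetric pairs, Enright and Varadarajan [EV] and Wallach [W] built Harish-Chandra modules out of Verma modules by means of chains of embedded modules. Working with two actions of $\mathfrak k$ and their difference is standard in the theory of weak Harish-Chandra modules, see [DV], [BL], [P]. Finally, Lemma 2 was suggested by Flensted-Jensen's integral formula for the discrete series [FJ]; see [S] for the extension of that formula to cohomologically induced modules.

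## 1. Conventions and Preliminaries

We work over $\mathbb C$. Throughout, $\mathfrak g$ is a finite dimensional semisimple Lie algebra and $\mathfrak k$ is an algebraic subalgebra reductive in $\mathfrak g$. Fix a triangular decomposition $\mathfrak k=\bar{\mathfrak n}_{\mathfrak k}\oplus\mathfrak t\oplus\mathfrak n_{\mathfrak k}$. The letter $\alpha$ always denotes a positive root of $\mathfrak k$, and $2\rho=\sum_\alpha\alpha$. For a $\mathfrak t$-module $A$, we write $A^\delta$ for its weight space of weight $\delta$.

As in [PZ3], $\langle\,,\rangle$ is the invariant form on $\mathfrak g\simeq\mathfrak g^*$ for which long roots have squared length $2$. Since $\mathfrak k$ is algebraic, this form identifies $\mathfrak t$ with $\mathfrak t^*$ and is positive definite on the real form of $\mathfrak t^*$ spanned by the $\mathfrak t$-weights of $\mathfrak g$. Real parts are taken with respect to this real form.

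A *$\mathfrak k$-type* is a simple finite dimensional $\mathfrak k$-module, and $V(\delta)$ is the $\mathfrak k$-type of highest weight $\delta$. Its *Vogan norm* is $\|\operatorname{Re}\delta+2\rho\|^2$. A *$(\mathfrak g,\mathfrak k)$-module* is a $\mathfrak g$-module which is a direct sum of $\mathfrak k$-types. It has *finite type* if each $\mathfrak k$-type occurs with finite multiplicity. Its *minimal* $\mathfrak k$-types are those of least Vogan norm among the ones that occur.

By Weyl's theorem, a locally finite $\mathfrak k$-module $A$ on which $\mathfrak t$ acts diagonally is a direct sum of $\mathfrak k$-types. For such $A$ put
$$A^+_\delta:=\{a\in A^\delta\mid \mathfrak n_{\mathfrak k}a=0\}.$$
Then $\dim A^+_\delta$ is the multiplicity of $V(\delta)$ in $A$. By complete reducibility, a surjection $A\to B$ maps $A^+_\delta$ onto $B^+_\delta$. In particular $(A_1+A_2)^+_\delta=(A_1)^+_\delta+(A_2)^+_\delta$ for submodules $A_1,A_2\subset A$.

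Now fix a $\mathfrak k$-type $V=V(\mu)$. Choose a real $\lambda\in\mathfrak t^*$ such that, for every non-zero $\mathfrak t$-weight $\beta$ of $\mathfrak g$,
$$\langle\lambda,\beta\rangle\neq0,\qquad\text{and}\qquad \langle\lambda,\beta\rangle>0\ \Longrightarrow\ \langle\operatorname{Re}\mu+2\rho,\beta\rangle\ge0. \tag{1}$$
Any generic $\lambda$ close to $\operatorname{Re}\mu+2\rho$ will do. Decompose $\mathfrak g=\bar{\mathfrak n}\oplus\mathfrak m\oplus\mathfrak n$ according to whether a weight pairs with $\lambda$ negatively, to zero, or positively. Thus $\mathfrak m$ is the centralizer of $\mathfrak t$. Put $\mathfrak p=\mathfrak m\oplus\mathfrak n$ and $\bar{\mathfrak p}=\mathfrak m\oplus\bar{\mathfrak n}$. In the terminology of [PZ3], the subalgebras $\mathfrak p$ so obtained are exactly the minimal compatible parabolic subalgebras contained in $\mathfrak p_{\mu+2\rho}$. Since $\langle\operatorname{Re}\mu+2\rho,\alpha\rangle>0$ for all $\alpha$, condition (1) gives $\mathfrak n_{\mathfrak k}\subset\mathfrak n$ and $\bar{\mathfrak n}_{\mathfrak k}\subset\bar{\mathfrak n}$.

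Let $\mathcal C$ be the set of finite sums of $\mathfrak t$-weights of $\mathfrak n$, including $0$. Pairing with $\lambda$ shows that $\mathcal C\cap(-\mathcal C)=\{0\}$, that the weight spaces of the symmetric algebra $S(\mathfrak n)$ are finite dimensional, and that $S(\mathfrak n)^0=\mathbb C$. By (1), for $0\ne\gamma\in\mathcal C$,
$$\|\operatorname{Re}\mu+\gamma+2\rho\|^2\ \ge\ \|\operatorname{Re}\mu+2\rho\|^2+\|\gamma\|^2\ >\ \|\operatorname{Re}\mu+2\rho\|^2. \tag{2}$$

Viewed as an element of $\mathfrak t$, the weight $\mu+2\rho$ is central in $\mathfrak m$ and orthogonal to $\bar{\mathfrak n}$. Hence $\langle\mu+2\rho,\cdot\,\rangle$ is a character of $\bar{\mathfrak p}$ which vanishes on $\bar{\mathfrak n}$. Let
$$N:=U(\mathfrak g)\otimes_{U(\bar{\mathfrak p})}\mathbb C_{\mu+2\rho},\qquad w:=1\otimes1\in N.$$
By the Poincaré–Birkhoff–Witt theorem, $N\simeq S(\mathfrak n)\otimes\mathbb C_{\mu+2\rho}$ as a $\mathfrak t$-module. Therefore
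$$\dim N^{\delta+2\rho}<\infty,\qquad N^{\delta+2\rho}=0\ \text{ unless }\ \delta\in\mu+\mathcal C,\qquad N^{\mu+2\rho}=\mathbb Cw. \tag{3}$$

## 2. Main Results

**Theorem 1** ([PZ3, Theorem 1]). *Every $\mathfrak k$-type $V$ is the unique minimal $\mathfrak k$-type of some simple $(\mathfrak g,\mathfrak k)$-module of finite type.*

We first describe the construction. On $Y:=U(\mathfrak g)\otimes V$, let $\mathfrak g$ act by left multiplication on the first factor, and let $\mathfrak k$ act in a second way by
$$x*(u\otimes v):=[x,u]\otimes v+u\otimes xv .$$
Under $*$, the space $Y$ is a direct sum of $\mathfrak k$-types. *Weights and highest weight vectors in $Y$ always refer to $*$.* For $x\in\mathfrak k$, $g\in\mathfrak g$, $y\in Y$ we have
$$x*(gy)=[x,g]y+g(x*y). \tag{4}$$
The difference of the two actions of $x\in\mathfrak k$ is the operator
$$D_xy:=xy-x*y,\qquad\text{that is,}\qquad D_x(u\otimes v)=ux\otimes v-u\otimes xv .$$
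It commutes with the action of $\mathfrak g$. By (4), the map $D:\mathfrak k\otimes Y\to Y$, $x\otimes y\mapsto D_xy$, is a homomorphism of $\mathfrak k$-modules, where $\mathfrak k$ carries the adjoint action and $Y$ the action $*$. So its image $R$ is stable under both $\mathfrak g$ and $*$.

Write $V=\mathbb Cv_0\oplus\bar{\mathfrak n}_{\mathfrak k}V$, where $v_0$ is a highest weight vector, and let $\xi\in V^*$ be the coefficient of $v_0$. Define a homomorphism of $\mathfrak g$-modules
$$\pi:Y\to N,\qquad \pi(u\otimes v):=\xi(v)\,uw .$$
Let $Q$ be the largest $*$-stable subspace of $\ker\pi$. The span of $\mathfrak gQ$ lies in $\ker\pi$ and is $*$-stable by (4), so $Q$ is also $\mathfrak g$-stable. Set
$$\widetilde M:=Y/(Q+R).$$
The two actions of $\mathfrak k$ agree modulo $R$. Hence $\widetilde M$ is a $(\mathfrak g,\mathfrak k)$-module, and it is generated by the image of the highest weight vector $1\otimes v_0$.

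**Theorem 2.** *The $\mathfrak k$-type $V$ occurs in $\widetilde M$ exactly once, and for every $\mathfrak k$-type $V(\delta)$,*
$$\dim\operatorname{Hom}_{\mathfrak k}(V(\delta),\widetilde M)\le\dim N^{\delta+2\rho}.$$

Theorem 1 follows at once. Being non-zero and cyclic, $\widetilde M$ has a simple quotient $M$. The generator $1\otimes v_0$ has non-zero image in $M$, so $V$ occurs in $M$. By (3), $M$ has finite type and the highest weights of its $\mathfrak k$-types lie in $\mu+\mathcal C$. By (2), $V$ is its unique minimal $\mathfrak k$-type.

Theorem 2 rests on two lemmas. Both use the formula
$$\pi D_x(u\otimes v)=\xi(v)\,uxw-\xi(xv)\,uw.$$
Now $\bar{\mathfrak n}_{\mathfrak k}w=0$ and $\xi(\bar{\mathfrak n}_{\mathfrak k}V)=0$, while $hw=(\mu+2\rho)(h)w$ and $\xi(hv)=\mu(h)\xi(v)$ for $h\in\mathfrak t$. The formula therefore gives
$$\pi D_x=0\quad(x\in\bar{\mathfrak n}_{\mathfrak k}),\qquad\qquad \pi D_h=2\rho(h)\,\pi\quad(h\in\mathfrak t). \tag{5}$$

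**Lemma 1.** *For every $\delta$ we have $\pi(Y^\delta)\subset N^{\delta+2\rho}$ and $Y^+_\delta\cap\ker\pi=Q^+_\delta$.*

*Proof.* For $x\in\mathfrak k$ we have $\pi(x*y)=x\pi(y)-\pi D_xy$. Taking $x\in\mathfrak t$ and using (5) gives the first claim. Taking $x\in\bar{\mathfrak n}_{\mathfrak k}$ shows that $\ker\pi$ is $*$-stable under $\bar{\mathfrak n}_{\mathfrak k}$. So if $y\in Y^+_\delta\cap\ker\pi$, then $U(\mathfrak k)*y=U(\bar{\mathfrak n}_{\mathfrak k})*y$ lies in $\ker\pi$, and $y\in Q$. The reverse inclusion is clear. $\square$

**Lemma 2.** $\pi(R^+_\mu)=0$.

*Proof.* Every element of $R^+_\mu$ equals $D(z)$ for some $z\in(\mathfrak k\otimes Y)^+_\mu$. Choose root vectors $e_{\pm\alpha}$ of $\mathfrak k$ and a basis $\{h_j\}$ of $\mathfrak t$, and write
$$z=\sum_\alpha e_\alpha\otimes y_\alpha+\sum_jh_j\otimes y_j+\sum_\alpha e_{-\alpha}\otimes y_{-\alpha}.$$
The vector $y_\alpha$ has weight $\mu-\alpha\notin\mu+\mathcal C$. Hence $\pi(y_\alpha)=0$ by Lemma 1 and (3).

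Next, $e_\alpha$ annihilates $z$. Among our basis vectors of $\mathfrak k$, only the $h_j$ can have a bracket with $e_\alpha$ of weight $\alpha$, and $[e_\alpha,h_j]=-\alpha(h_j)e_\alpha$. So the coefficient of $e_\alpha$ in the equation $e_\alpha z=0$ reads
$$e_\alpha*y_\alpha=\sum_j\alpha(h_j)\,y_j .$$
Consequently
$$\pi D_{e_\alpha}y_\alpha=e_\alpha\pi(y_\alpha)-\pi(e_\alpha*y_\alpha)=-\sum_j\alpha(h_j)\,\pi(y_j).$$
The remaining terms of $\pi D(z)$ are given by (5), and we obtain
$$\pi D(z)=\sum_j\Big(2\rho(h_j)-\sum_\alpha\alpha(h_j)\Big)\pi(y_j)=0.\qquad\square$$

*Proof of Theorem 2.* We have $\widetilde M^+_\delta=Y^+_\delta/(Q^+_\delta+R^+_\delta)$. By Lemma 1, $\pi$ embeds $Y^+_\delta/Q^+_\delta$ into $N^{\delta+2\rho}$, which proves the inequality. Lemmas 1 and 2 give $R^+_\mu\subset Q^+_\mu$, so $\widetilde M^+_\mu\simeq\pi(Y^+_\mu)$. This space equals $\mathbb Cw$, by (3) and because $\pi(1\otimes v_0)=w$. $\square$

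The proof of Theorem 1 is now complete.

In [PZ3], Theorem 1 is deduced from a statement about the fundamental series. We have not needed that statement, but it too has a short proof. Let $\Gamma$ be the functor of $\mathfrak k$-finite vectors on $(\mathfrak g,\mathfrak t)$-modules, and let $s=\dim\mathfrak n_{\mathfrak k}$. Let $2\rho^\perp_{\mathfrak n}$ be the sum of the $\mathfrak t$-weights of $\mathfrak n/\mathfrak n_{\mathfrak k}$, counted with multiplicity. Take a simple finite dimensional $\mathfrak p$-module $E$ on which $\mathfrak t$ acts by $\mu-2\rho_{\mathfrak n}^\perp$. Then $\mathfrak t$ acts on $E':=E\otimes\Lambda^{\dim\mathfrak n}\mathfrak n$ by $\mu+2\rho$. The *fundamental series* is $F^i(\mathfrak p,E):=R^i\Gamma(L)$, where $L$ is the sum of the $\mathfrak t$-weight spaces of $\operatorname{Hom}_{U(\mathfrak p)}(U(\mathfrak g),E')$.

**Theorem 3** ([PZ3, Theorem 2]). *The module $F^s(\mathfrak p,E)$ has finite type, and $V$ is its unique minimal $\mathfrak k$-type. The multiplicity of $V$ is $\dim E$.*

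*Proof.* We use the standard fact [EW] that $\operatorname{Hom}_{\mathfrak k}(V(\delta),R^i\Gamma(L))$ is the $i$-th cohomology of the relative Lie algebra complex
$$K^i_\delta=\operatorname{Hom}_{\mathfrak t}\big(\Lambda^i(\mathfrak k/\mathfrak t)\otimes V(\delta),\,L\big).$$
To recall why, note that injective $(\mathfrak g,\mathfrak t)$-modules remain injective as $(\mathfrak k,\mathfrak t)$-modules, since $U(\mathfrak g)\otimes_{U(\mathfrak k)}\cdot$ is exact. Moreover, $\operatorname{Hom}_{\mathfrak k}(V(\delta),\cdot)$ is exact on $(\mathfrak g,\mathfrak k)$-modules and is unchanged by applying $\Gamma$ to its argument. So the space in question is $\operatorname{Ext}^i_{\mathfrak k,\mathfrak t}(V(\delta),L)$, which $K_\delta$ computes [BW, Chapter I, §2].

By the Poincaré–Birkhoff–Witt theorem, $L\simeq S(\mathfrak n)\otimes E'$ as a $\mathfrak t$-module. Thus $L$ has finite dimensional weight spaces, its weights lie in $\mu+2\rho+\mathcal C$, and $\dim L^{\mu+2\rho}=\dim E$. On the other hand, the weights of $\Lambda^\cdot(\mathfrak k/\mathfrak t)\otimes V(\delta)$ lie in $\delta+2\rho-\mathcal C$. The weight $\delta+2\rho$ occurs exactly once, on the line $\Lambda^s\mathfrak n_{\mathfrak k}\otimes V(\delta)^\delta$.

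Hence $K_\delta$ is finite dimensional, and it vanishes unless $\delta\in\mu+\mathcal C$. For $\delta=\mu$ the only common weight is $\mu+2\rho$, so $K_\mu$ is concentrated in degree $s$, where it has dimension $\dim E$. Now apply (2). $\square$

## 3. Discussion

Lemmas 1 and 2 use little about $N$. They hold for any $\mathfrak g$-module $N$ with a non-zero vector $w\in N^{\mu+2\rho}$ such that $\bar{\mathfrak n}_{\mathfrak k}w=0$ and $N^{\mu+2\rho-\alpha}=0$ for all $\alpha$. Each such pair $(N,w)$ therefore yields a simple $(\mathfrak g,\mathfrak k)$-module $M$ which contains $V$ and in which $V(\delta)$ has multiplicity at most $\dim N^{\delta+2\rho}$. Moreover, the annihilator $I\subset U(\mathfrak g)$ of $N$ annihilates $M$, because $I\otimes V$ is a $*$-stable subspace of $\ker\pi$. In particular, a central character of $N$ is inherited by $M$. When $\mathfrak k$ is a Cartan subalgebra of $\mathfrak g$ and $N$ is as in Section 1, we have $R\subset Q=\ker\pi$, and $\widetilde M$ is the lowest weight Verma module $N$ itself.

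The weight count in Theorem 3 is in the spirit of the bottom layer arguments familiar for symmetric pairs, see [KV]. It avoids the multiplicity formulas and Kostant's theorem by inspecting the complex before passing to cohomology. As in [PZ3], Theorem 3 shows that modules with the properties in Theorem 1 can be found among the subquotients of the fundamental series: take a simple quotient of the submodule generated by one copy of $V$.

We have not identified $\widetilde M$ itself with a subquotient of the fundamental series, and none of the proofs requires this. It would be interesting to make that comparison, and to determine which simple $(\mathfrak g,\mathfrak k)$-modules of finite type are reached as the pair $(N,w)$ varies.
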